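\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\IP}{\mathbb P}
\newcommand{\w}{\omega}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\FU}{\mathcal Q}
\newcommand{\cpsi}{\overline{\psi}}
\newcommand{\dc}{dc}
\newcommand{\uZ}{{\uparrow}\IZ}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Discrete cellularity and $i$-weight]{On the discrete cellularity and $i$-weight\\ of paratopological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

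\begin{abstract}
We prove that the $i$-weight of a Hausdorff paratopological group $G$ and the pseudocharacter of its quasi-Roelcke uniformity are at most $\cpsi(G)\cdot\dc(G)$, the product of the closed pseudocharacter and the discrete cellularity of $G$. This improves a bound of Banakh and Ravsky. It follows that a regular paratopological group of countable pseudocharacter has a weaker separable metrizable topology if it has countable cellularity, is weakly Lindel\"of, or has countable extent. The bound is sharp for all values of the two factors, and it fails for topological monoids with open shifts. We also show in ZFC that the Banakh--Ravsky group $\uZ^{\w_1}$ is not submetrizable, which answers their question, and find in it a non-submetrizable $\w$-narrow subgroup with a zero-set diagonal.
\end{abstract}
\maketitle

\section*{Introduction}

A Hausdorff topological group of countable pseudocharacter is submetrizable. Arhangel'skii and Tkachenko \cite[Problem 3.3.1]{AT} asked whether the same holds for Hausdorff or regular paratopological groups. Hausdorff counterexamples were found by Lin and Liu \cite{LL} and by S\'anchez \cite{IS}, and a regular one by Banakh and Ravsky \cite{BR}. This leaves the following problem: {\em which global condition makes a regular paratopological group of countable pseudocharacter submetrizable?}

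Total $\w$-narrowness is one such condition, see \cite[Lemma 2.3]{XT}. The most general results known to us are those of Banakh and Ravsky. They bound the submetrizability number $sm(G)$ of a Hausdorff paratopological group $G$ by the pseudocharacter $\psi(\FU)$ of its quasi-Roelcke uniformity, introduced in \cite{BR2}. The cardinal $\psi(\FU)$ is at most the character of $G$, which settles the first countable case. For groups of large character they prove in \cite[Theorem 6.5(1)]{BR} that
\begin{equation}\label{old}
\psi(\FU)\le\cpsi(G)\cdot\ell^{\pm2}(G)\cdot\min\{\ell(\LL),\ell(\LL^{-1})\}.
\end{equation}
Here $\ell^{\pm2}$ is a variant of the weak Lindel\"of number, and the last factor measures the narrowness of $G$. Inequality \eqref{old} covers Lindel\"of groups and separable groups. It does not cover groups of countable cellularity, which need not be $\w$-narrow.

Our main result, Theorem~\ref{main}, says that the last factor can be deleted and the middle one can be lowered to the discrete cellularity:
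\begin{equation}\label{new}
\psi(\FU)\le\cpsi(G)\cdot\dc(G)\quad\mbox{and}\quad iw(G)\le\cpsi(G)\cdot\dc(G).
\end{equation}
For regular spaces, $\dc$ is the smallest member of the hierarchy of star-covering characteristics considered in \cite{BR}. No further improvement in terms of $\cpsi$ and $\dc$ is possible: by Corollary~\ref{triples}, the inequalities $\cpsi\le sm\le\cpsi\cdot\dc$ are the only relations between these three characteristics of a Hausdorff paratopological group.

One statement in the literature conflicts with \eqref{new}. Theorem 7.1(5) of \cite{BR} asserts that the group $\uZ^\kappa$ constructed there has countable discrete cellularity. This assertion is incorrect. In Theorem~\ref{ex1} we exhibit a discrete family of $\kappa$ non-empty open sets in that group.

Section~\ref{s1} fixes the notation. In Section~\ref{s2} we prove a covering theorem for spaces whose topology is generated by two normally $\pm$-subcommuting quasi-uniformities. It allows us to replace $\ell^{\pm2}$ by $\dc$ in a quasi-uniform bound from \cite{BR}. In Section~\ref{s3} we extend the covering theorem from points of a group to pairs of points, with no assumption on the square of the group, and deduce \eqref{new}. Section~\ref{s4} contains the examples. They show that \eqref{new} is sharp, that narrowness cannot take the place of $\dc$, and that \eqref{new} does not extend to monoids. They also solve Problem 7.4 of \cite{BR}.

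\section{Preliminaries}\label{s1}

We use the notation of \cite{BR}, except that all cardinal characteristics are taken to be infinite: a finite value is replaced by $\w$. Separation axioms are assumed only where stated, and regular spaces are $T_1$. We write $\IN=\w\setminus\{0\}$.

\subsection{Cardinal characteristics of spaces}
A family of subsets of a space $X$ is {\em discrete} if every point has a neighborhood meeting at most one of its members. We shall use the following cardinals.
\begin{itemize}
\item The {\em discrete cellularity} $\dc(X)$ is the supremum of the sizes of discrete families of non-empty open sets.
\item $\ell^{\pm2}(X)$ is the least $\kappa$ such that for any choice of neighborhoods $O_x$ of the points $x\in X$ there is $A\subset X$ with $|A|\le\kappa$ for which every $O_x$ meets $\bigcup_{a\in A}O_a$.
\item For Hausdorff $X$, the {\em closed pseudocharacter} $\cpsi(X)$ is the least $\kappa$ such that every singleton is the intersection of at most $\kappa$ of its closed neighborhoods. For regular $X$ it equals the pseudocharacter.
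\item For functionally Hausdorff $X$, the {\em submetrizability number} $sm(X)$ is the least size of a point-separating family of continuous pseudometrics. The {\em $i$-weight} $iw(X)$ is the least size of a point-separating family of continuous real functions.
\end{itemize}
Thus $sm(X)=\w$ means that $X$ has a weaker metrizable topology, and $iw(X)=\w$ means that it has a weaker separable metrizable one.

If $\bar l$ denotes the weak Lindel\"of number and $c$ the cellularity, then
$$\dc(X)\le\ell^{\pm2}(X)\le\bar l(X)\le c(X).$$
For the first inequality, given a discrete family of non-empty open sets, choose $O_x$ meeting at most one member, and contained in that member if $x$ belongs to it. In a $T_1$-space, $\dc$ is also at most the extent.

Discrete cellularity does not increase under continuous surjections, and for metrizable spaces it equals the weight. So a metrizable continuous image of $X$ has $i$-weight at most $\dc(X)$. This gives the only non-obvious inequality in
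\begin{equation}\label{basic}
\cpsi(X)\le sm(X)\le iw(X)\le sm(X)\cdot\dc(X),\qquad |X|\le 2^{iw(X)},
\end{equation}
which holds for every functionally Hausdorff space (cf. \cite[Proposition 1.4]{BR}).

\subsection{Quasi-uniformities}
An {\em entourage} on $X$ is a reflexive relation $U\subset X\times X$. Put $B(x;U)=\{y:(x,y)\in U\}$ and $B(A;U)=\bigcup_{a\in A}B(a;U)$. Relations are composed so that $B(x;UV)=B(B(x;U);V)$. Hence $(x,y)\in UV^{-1}$ if and only if $B(x;U)$ meets $B(y;V)$.

A {\em pre-uniformity} is a filter $\U$ of entourages. It is a {\em quasi-uniformity} if each $U\in\U$ contains $V^2=VV$ for some $V\in\U$. A quasi-uniformity {\em generates the topology} of $X$ if the balls $B(x;U)$, $U\in\U$, form a neighborhood base at every point $x$. Inverses and products of pre-uniformities are generated by the inverses and products of their members. For a pre-uniformity $\U$ on a space $X$:
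\begin{itemize}
\item $\ell(\U)$ is the least $\kappa$ such that for each $U\in\U$ at most $\kappa$ balls $B(x;U)$ cover $X$;
\item $\psi(\U)$ is the least size of a subfamily of $\U$ with intersection $\bigcap\U$;
\item $\cpsi(\U)$ is the least size of a subfamily $\V\subset\U$ such that $\bigcap_{V\in\V}\overline{B(x;V)}=\bigcap_{U\in\U}\overline{B(x;U)}$ for all $x\in X$.
\end{itemize}

Quasi-uniformities $\LL,\RR$ on $X$ are {\em normally $\pm$-subcommuting} \cite[\S4]{BR} if
\begin{equation}\label{sub}
\forall L\in\LL\;\;\exists\tilde L\in\LL\;\;\forall R\in\RR\;\;\exists\tilde R\in\RR\qquad \tilde L^{-1}\tilde R\subset RL^{-1},
\end{equation}
and the same holds with $\LL$ and $\RR$ interchanged. The next statement is contained in \cite[Theorem 3.3]{BR}.

\begin{theorem}[Banakh--Ravsky]\label{known}
Let $\LL,\RR$ be normally $\pm$-subcommuting quasi-uniformities, each generating the topology of a Hausdorff space $X$. Then the entourages $LR^{-1}\cap RL^{-1}$, where $L\in\LL$ and $R\in\RR$, form a base of a uniformity $\FU$ whose intersection is the diagonal. The space $X$ is functionally Hausdorff, and $sm(X)\le\psi(\FU)$.
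\end{theorem}

To prove that $\psi(\FU)\le\kappa$, it therefore suffices to find at most $\kappa$ pairs $(L,R)\in\LL\times\RR$ such that any distinct points $x,y$ satisfy $B(x;L)\cap B(y;R)=\emptyset$ for one of these pairs.

\subsection{Monoids and groups}
A topological monoid $X$ has {\em open shifts} if all maps $x\mapsto axb$ are open. Examples are the {\em paratopological groups}, that is, groups with a jointly continuous multiplication. Let $\N_e$ be the family of open neighborhoods of the unit $e$. The {\em left} and {\em right} quasi-uniformities $\LL$ and $\RR$ of $X$ have bases of entourages with the balls $xV$ and $Vx$, respectively, where $V\in\N_e$. If $X$ has open shifts, then both generate the topology of $X$, and they are normally $\pm$-subcommuting \cite[\S5]{BR}. The resulting uniformity $\FU$ is the {\em quasi-Roelcke uniformity} of $X$.

A paratopological group $G$ is {\em $\w$-narrow} if for each $V\in\N_e$ there is a countable set $A$ with $AV=VA=G$.

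\section{Discrete cellularity of normally bi-quasi-uniformizable spaces}\label{s2}

Throughout this section $\LL$ and $\RR$ are normally $\pm$-subcommuting quasi-uniformities, each of which generates the topology of a space $X$. Such spaces are called {\em normally bi-quasi-uniformizable}. The first lemma is extracted from the proof of \cite[Proposition 4.3]{BR}.

\begin{lemma}\label{closure}
For every $L\in\LL$ there is $\tilde L\in\LL$ such that $B(\overline A;\tilde L)\subset\overline{B(A;L)}$ for all $A\subset X$. The same is true of $\RR$.
\end{lemma}

\begin{proof}
Take $\tilde L$ from \eqref{sub}. Let $z\in\overline A$, $x\in B(z;\tilde L)$ and $R\in\RR$. With $\tilde R$ as in \eqref{sub}, pick $a\in A\cap B(z;\tilde R)$. Then $(x,a)\in\tilde L^{-1}\tilde R\subset RL^{-1}$, so $B(x;R)$ meets $B(A;L)$. Since $R$ was arbitrary, $x\in\overline{B(A;L)}$.
\end{proof}

The following theorem resembles the definition of $\ell^{\pm2}$. One of the two neighborhoods is now required to be a ball of a fixed entourage. In return, the bound drops to $\dc(X)$, applies to arbitrary families of points, and serves both quasi-uniformities at once.

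\begin{theorem}\label{cover}
Let $L\in\LL$ and $R\in\RR$. Let $(x_i)_{i\in I}$ be a family of points of $X$, and let $O_i$ be a neighborhood of $x_i$ for each $i\in I$. Then there is $J\subset I$ with $|J|\le\dc(X)$ such that for every $i\in I$ there is $j\in J$ with
$$O_j\cap B(x_i;L)\ne\emptyset\quad\mbox{and}\quad O_j\cap B(x_i;R)\ne\emptyset.$$
\end{theorem}

\begin{proof}
We may assume that the sets $O_i$ are open. Put $\kappa=\dc(X)$ and suppose that no such $J$ exists. By recursion we can choose indices $i_\alpha$, $\alpha<\kappa^+$, so that, writing $x_\alpha=x_{i_\alpha}$ and $O_\alpha=O_{i_\alpha}$, we have
$$O_\alpha\cap B(x_\beta;L)=\emptyset\quad\mbox{or}\quad O_\alpha\cap B(x_\beta;R)=\emptyset\qquad\mbox{whenever }\alpha<\beta<\kappa^+.$$
Take $L_1\in\LL$ and $R_1\in\RR$ with $L_1^2\subset L$ and $R_1^2\subset R$. Let $\tilde L$ and $\tilde R$ be given by Lemma~\ref{closure} for $L_1$ and $R_1$. Let $P_\alpha$ be the interior of $O_\alpha\cap B(x_\alpha;L_1)\cap B(x_\alpha;R_1)$; it contains $x_\alpha$. We shall show that the indexed family $(P_\alpha)_{\alpha<\kappa^+}$ is discrete, contrary to the definition of $\kappa$.

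Fix $z\in X$ and consider its neighborhood $N=B(z;\tilde L)\cap B(z;\tilde R)$. If $N$ meets no $P_\alpha$, there is nothing to prove. Otherwise let $\alpha$ be the least ordinal such that $N\cap P_\alpha$ contains a point $p$. Put
\begin{align*}
A&=\textstyle\bigcup\{P_\beta:\beta>\alpha,\;O_\alpha\cap B(x_\beta;L)=\emptyset\},\\
A'&=\textstyle\bigcup\{P_\beta:\beta>\alpha,\;O_\alpha\cap B(x_\beta;R)=\emptyset\}.
\end{align*}
Then $A\cup A'=\bigcup_{\beta>\alpha}P_\beta$. Since $B(P_\beta;L_1)\subset B(x_\beta;L)$, the neighborhood $O_\alpha$ of $p$ misses $B(A;L_1)$. So $p$ lies in $B(z;\tilde L)\setminus\overline{B(A;L_1)}$, and the choice of $\tilde L$ gives $z\notin\overline A$. In the same way $z\notin\overline{A'}$. Thus $N\setminus\overline{A\cup A'}$ is a neighborhood of $z$ that misses $P_\beta$ for all $\beta\ne\alpha$.
\end{proof}

As a first application we replace $\ell^{\pm2}(X)$ by $\dc(X)$ in \cite[Theorem 4.4(4)]{BR}. The proof follows the original one, with Theorem~\ref{cover} in place of the definition of $\ell^{\pm2}$.

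\begin{theorem}\label{quasi}
Let $X$ be Hausdorff, and let $\A$ be a pre-uniformity on $X$ such that $\bigcap_{A\in\A,\,L\in\LL}\overline{B(x;A^{-1}AL)}=\{x\}$ for all $x\in X$. Then
$$sm(X)\le\psi(\FU)\le\psi(\LL\RR^{-1})\le\cpsi(\A^{-1}\A\LL)\cdot\ell(\A)\cdot\dc(X).$$
\end{theorem}

\begin{proof}
We first claim that for any $C\subset X$ and $L\in\LL$ there is a family $\RR(C,L)\subset\RR$ of size at most $\dc(X)$ such that every point $y$ of $S=X\setminus\overline{B(C;L)}$ satisfies $B(y;R)\cap C=\emptyset$ for some $R\in\RR(C,L)$.

Take $\tilde L$ from \eqref{sub}. For $a\in S$ choose $R_a,\tilde R_a\in\RR$ with $B(a;R_a^2)\subset S$ and $\tilde L^{-1}\tilde R_a\subset R_aL^{-1}$. By Theorem~\ref{cover} there is $J\subset S$ with $|J|\le\dc(X)$ such that for each $y\in S$ the ball $B(y;\tilde L)$ meets $B(a;R_a)$ for some $a\in J$. For such $y$ and $a$ we have
$$B(y;\tilde R_a)\subset B(a;R_a\tilde L^{-1}\tilde R_a)\subset B(a;R_a^2L^{-1})\subset B(S;L^{-1})\subset X\setminus C.$$
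So $\RR(C,L)=\{\tilde R_a:a\in J\}$ is as claimed.

Only the last inequality of the theorem needs proof. Let $\kappa$ be its right-hand side. Choose $A_\alpha\in\A$, $L_\alpha\in\LL$ and $Z_\alpha\subset X$ for $\alpha<\kappa$ so that $|Z_\alpha|\le\kappa$, $B(Z_\alpha;A_\alpha)=X$, and $\bigcap_{\alpha<\kappa}\overline{B(x;A_\alpha^{-1}A_\alpha L_\alpha^2)}=\{x\}$ for all $x$.

Given $x\ne y$, find $\alpha$ with $y\notin\overline{B(x;A_\alpha^{-1}A_\alpha L_\alpha^2)}$ and $z\in Z_\alpha$ with $x\in B(z;A_\alpha)$. The set $C=B(z;A_\alpha L_\alpha)$ contains $B(x;L_\alpha)$, and $y\notin\overline{B(C;L_\alpha)}$. Hence $B(x;L_\alpha)\cap B(y;R)=\emptyset$ for some $R\in\RR(C,L_\alpha)$. At most $\kappa$ pairs $(L_\alpha,R)$ arise in this way.
\end{proof}

Theorem~\ref{ex2} will show that $\cpsi(X)\cdot\dc(X)$ does not bound $sm(X)$ in this generality.

\section{The $i$-weight of paratopological groups}\label{s3}

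Let $G$ be a paratopological group. For its left and right quasi-uniformities, Theorem~\ref{cover} reads as follows.

\begin{corollary}\label{gcover}
Let $V\in\N_e$, let $(g_i)_{i\in I}$ be a family in $G$, and let $O_i$ be a neighborhood of $g_i$ for each $i\in I$. Then there is $J\subset I$ with $|J|\le\dc(G)$ such that for every $i\in I$ some $O_j$ with $j\in J$ meets both $g_iV$ and $Vg_i$.
\end{corollary}

We need a similar statement for pairs of points. Applying the corollary to $G\times G$ would bring in $\dc(G\times G)$. We avoid this by encoding a pair, up to a small error, by a single element of $G$.

\begin{lemma}\label{pairs}
For any $V\in\N_e$ and $P\subset G\times G$ there is $P'\subset P$ with $|P'|\le\dc(G)$ such that for every $(u,z)\in P$ there is $(u',z')\in P'$ with
$$Vu\cap Vu'\ne\emptyset\quad\mbox{and}\quad zV\cap z'V\ne\emptyset.$$
\end{lemma}

\begin{proof}
Choose $U\in\N_e$ with $U^3\subset V$. Corollary~\ref{gcover} with $O_i=Ug_i\cap g_iU$ gives:
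\begin{itemize}
\item[$(*)$] for every family $(g_i)_{i\in I}$ in $G$ there is $J\subset I$ with $|J|\le\dc(G)$ such that for each $i\in I$ some $j\in J$ satisfies $Ug_i\cap Ug_j\ne\emptyset$ and $g_iU\cap g_jU\ne\emptyset$.
\end{itemize}
Let $A\subset G$ be the set obtained by applying $(*)$ to the family of all elements of $G$. For each $p=(u,z)\in P$ we can then fix $a_p,b_p\in A$ and $s,t,s',t'\in U$ such that
$$su=tb_p\quad\mbox{and}\quad zs'=a_pt'.$$
Put $g_p=t't$. Then
\begin{equation}\label{code}
g_pb_p=t'su\in U^2u\quad\mbox{and}\quad a_pg_p=zs't\in zU^2.
\end{equation}

For $a,b\in A$ let $P_{a,b}=\{p\in P:a_p=a,\;b_p=b\}$, and let $J_{a,b}\subset P_{a,b}$ be given by $(*)$ for the family $(g_p)_{p\in P_{a,b}}$. The set $P'=\bigcup_{a,b\in A}J_{a,b}$ has size at most $\dc(G)$. If $p=(u,z)\in P_{a,b}$, take $q=(u',z')\in J_{a,b}$ as in $(*)$. By \eqref{code},
\begin{gather*}
\emptyset\ne(Ug_p\cap Ug_q)b\subset U^3u\cap U^3u'\subset Vu\cap Vu',\\
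\emptyset\ne a(g_pU\cap g_qU)\subset zU^3\cap z'U^3\subset zV\cap z'V.\qedhere
\end{gather*}
\end{proof}

The next theorem is the key step. It needs no separation axiom.

\begin{theorem}\label{key}
For every paratopological group $G$ and every $V\in\N_e$ there is a family $\W_V\subset\N_e$ with $|\W_V|\le\dc(G)$ such that
$$\bigcap_{W\in\W_V}W^{-1}xV\subset x\overline{V^4}\qquad\mbox{for all }x\in G.$$
Equivalently, whenever $x^{-1}y\notin\overline{V^4}$, some $W\in\W_V$ satisfies $xV\cap Wy=\emptyset$.
\end{theorem}

\begin{proof}
Let $S=G\setminus\overline{V^4}$. For each $a\in S$ use the continuity of multiplication to choose $U_a\in\N_e$ with
\begin{equation}\label{Ua}
U_a\subset V\quad\mbox{and}\quad U_a\,a\,U_a^3\cap V^4=\emptyset.
\end{equation}
By Corollary~\ref{gcover} there is $A\subset S$ with $|A|\le\dc(G)$ such that for each $h\in S$ the set $hV$ meets $aU_a$ for some $a\in A$. For $a\in A$ put
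$$P_a=\{(u,z)\in G\times G:uz\in aU_a\},$$
and let $P_a'\subset P_a$ be given by Lemma~\ref{pairs} for the neighborhood $U_a$. The family
$$\W_V=\{zU_az^{-1}:a\in A,\;(u,z)\in P_a'\}\subset\N_e$$
has size at most $\dc(G)$.

Let $x,y\in G$ with $x^{-1}y\in S$. Choose $a\in A$ and $v\in V$ with $x^{-1}yv\in aU_a$. Then $(x^{-1},yv)\in P_a$. So there are $(u,z)\in P_a'$ and $s_1,s_2,s_3,s_4\in U_a$ with
$$s_1x^{-1}=s_2u\quad\mbox{and}\quad yvs_3=zs_4.$$
We claim that $xV\cap Wy=\emptyset$ for $W=zU_az^{-1}$. If not, there is $w\in W$ with $x^{-1}wy\in V$. Then the element $g=s_1(x^{-1}wy)vs_3$ lies in $V^4$. On the other hand, $wz\in zU_a$ and $uz\in aU_a$, so
$$g=(s_1x^{-1})\,w\,(yvs_3)=s_2\,u\,wz\,s_4\in U_a\,uz\,U_a^2\subset U_a\,a\,U_a^3.$$
This contradicts \eqref{Ua}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $G$ be a Hausdorff paratopological group with quasi-Roelcke uniformity $\FU$. Then
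\begin{enumerate}
\item $sm(G)\le\psi(\FU)\le\cpsi(G)\cdot\dc(G)$;
\item $iw(G)\le\cpsi(G)\cdot\dc(G)$;
\item $|G|\le2^{\cpsi(G)\cdot\dc(G)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The first inequality is part of Theorem~\ref{known}. For the second, choose $\V\subset\N_e$ with $|\V|\le\cpsi(G)$ and $\bigcap_{V\in\V}\overline{V^4}=\{e\}$. If $x\ne y$, then $x^{-1}y\notin\overline{V^4}$ for some $V\in\V$, and Theorem~\ref{key} gives $W\in\W_V$ with $xV\cap Wy=\emptyset$. There are at most $\cpsi(G)\cdot\dc(G)$ pairs $(V,W)$ with $V\in\V$ and $W\in\W_V$, so the observation after Theorem~\ref{known} applies.
\smallskip

2, 3. These follow from the first item and \eqref{basic}.
\end{proof}

Since $\dc\le\ell^{\pm2}$, Theorem~\ref{main} implies \eqref{old}. It also implies items (4) and (5) of \cite[Theorem 6.5]{BR}: under the extra separation hypotheses made there, both bounds are at least $\cpsi(G)\cdot\ell^{\pm2}(G)$. Combining the theorem with \eqref{basic}, we obtain exact values.

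\begin{corollary}\label{equal}
If a Hausdorff paratopological group $G$ has $\dc(G)\le\cpsi(G)$, then
$$\cpsi(G)=sm(G)=iw(G)=\psi(\FU).$$
\end{corollary}

\begin{corollary}\label{countable}
Let $G$ be a regular paratopological group in which every discrete family of open sets is countable. This holds, for instance, if $G$ has countable cellularity, is weakly Lindel\"of, or has countable extent. Then $G$ has a weaker separable metrizable topology if and only if $G$ has countable pseudocharacter.
\end{corollary}

Without any assumption on the pseudocharacter, we get an embedding theorem in the spirit of Guran's theorem on $\w$-narrow topological groups \cite[3.4.23]{AT}.

\begin{corollary}\label{embed}
Every regular paratopological group $G$ is topologically isomorphic to a subgroup of a product of Hausdorff paratopological groups of $i$-weight at most $\dc(G)$.
\end{corollary}

\begin{proof}
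Put $\kappa=\dc(G)$ and fix $U\in\N_e$. In $\w$ steps build a family $\V\subset\N_e$ with $U\in\V$ and $|\V|\le\kappa$ such that for each $O\in\V$ there is $V\in\V$ with $\overline{V^4}\subset O$ and $\W_V\subset\V$. Let $N=\bigcap\V$. Then $NN\subset N$, and Theorem~\ref{key} gives $N^{-1}x\subset xN$ for all $x\in G$. The case $x=e$ shows that $N$ is a subgroup, and the general case shows that it is normal.

The quotient homomorphism $q:G\to G/N$ is open, and $G/N$ is a paratopological group with $\dc(G/N)\le\kappa$. For $O$ and $V$ as above,
$$q^{-1}\big(\overline{q(V)}\big)=\overline{VN}\subset\overline{V^2}\subset O.$$
So the closed neighborhoods $\overline{q(V)}$, $V\in\V$, have only the unit in common. Hence $G/N$ is Hausdorff with $\cpsi(G/N)\le\kappa$, and $iw(G/N)\le\kappa$ by Theorem~\ref{main}. Taking $O=U$, we also see that $U$ contains the preimage of a neighborhood of the unit of $G/N$. Therefore the diagonal product of these homomorphisms, over all $U\in\N_e$, is an embedding.
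\end{proof}

\section{Two examples}\label{s4}

\subsection{Groups for which the bound is attained}

Let $\kappa$ be an infinite cardinal. Banakh and Ravsky \cite[\S7.1]{BR} introduced the paratopological group $\uZ^\kappa$. It is the group $\IZ^\kappa$ in which a neighborhood base at zero is formed by the submonoids
$$W_{F,m}=\{g\in\IZ^\kappa:g|F=0\mbox{ and }g(\kappa)\subset\{0\}\cup[m,\infty)\},$$
where $F\subset\kappa$ is finite and $m\in\IN$. They asked \cite[Problem 7.4]{BR} whether $\uZ^{\w_1}$ can consistently be submetrizable. Item (3) below shows that it cannot. Let $\uZ^\kappa_b$ denote the subgroup of $\uZ^\kappa$ consisting of the bounded functions.

\begin{theorem}\label{ex1}
Let $\kappa$ be an infinite cardinal, and let $G$ be $\uZ^\kappa$ or $\uZ^\kappa_b$. Then
\begin{enumerate}
\item $G$ is a zero-dimensional Hausdorff abelian paratopological group with $\cpsi(G)=\w$;
\item $\dc(G)=c(G)=\kappa$;
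\item $sm(G)=iw(G)=\psi(\FU)=\kappa$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(4)] the group $\uZ^\kappa_b$ is $\w$-narrow;
\item[(5)] the diagonal of $\uZ^\kappa_b$ is a countable intersection of clopen subsets of the square, and hence is a zero-set.
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof $W_{F,m}$ stands for $W_{F,m}\cap G$. For bounded $g$ put $\|g\|=\max_{\alpha<\kappa}|g(\alpha)|$.
\smallskip

1. As noted in \cite{BR}, the topology of $G$ refines the product topology, in which the sets $W_{F,m}$ are closed. So these sets are clopen in $G$, and $\bigcap_{m\in\IN}W_{\emptyset,m}=\{0\}$.
\smallskip

2. For $\alpha<\kappa$ put
$$P_\alpha=\{g\in G:g(\alpha)=0\mbox{ and }g(\beta)\ge1\mbox{ for all }\beta\ne\alpha\}.$$
This set is non-empty. It is open, because $g+W_{\{\alpha\},1}\subset P_\alpha$ for $g\in P_\alpha$. Let $g\in G$. If $g\ge1$ everywhere, then $g+W_{\emptyset,1}$ meets no $P_\alpha$. If $g(\beta)\le0$ for some $\beta$, then $g+W_{\{\beta\},1}$ meets no $P_\alpha$ with $\alpha\ne\beta$. So the family $(P_\alpha)_{\alpha<\kappa}$ is discrete, and $\dc(G)\ge\kappa$.

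If $g|F=h|F$, then $g+W_{F,m}$ meets $h+W_{F,n}$: both contain the function equal to $g$ on $F$ and to $\max\{g,h\}+m+n$ elsewhere. So $G$ has a base that is a union of $\kappa$ families of pairwise intersecting sets. Hence $c(G)\le\kappa$.
\smallskip

3. By Theorem~\ref{main} and \eqref{basic}, it suffices to prove that $sm(G)\ge\kappa$. Suppose that $\lambda=sm(G)<\kappa$, and let $\D$ be a point-separating family of at most $\lambda$ continuous pseudometrics. Let $T\subset G$ consist of the functions $\kappa\to\{0,1\}$ that vanish outside $\lambda^+$. For each $g\in T$ choose $C_g\subset\kappa$ with $|C_g|\le\lambda$ such that, for all $d\in\D$ and $n\in\IN$, the open $d$-ball of radius $1/n$ about $g$ contains a set $g+W_{F,m}$ with $F\subset C_g$.

If $g,h\in T$ agree on $C_g\cup C_h$, then $g=h$. Indeed, given $d$ and $n$, take finite sets $F\subset C_g$, $E\subset C_h$ and $m\in\IN$ such that $g+W_{F,m}$ and $h+W_{E,m}$ lie in the $1/n$-balls about $g$ and $h$. The function equal to $g$ on $F\cup E$ and to $m+1$ elsewhere belongs to both sets. So $d(g,h)<2/n$ for all $d$ and $n$.

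For $\alpha<\lambda^+$ put $T_\alpha=\{g\in T:C_g\cap\lambda^+\subset\alpha\}$. These sets cover $T$, since $\lambda^+$ is regular. By the previous paragraph, the map $g\mapsto g|\alpha$ is injective on $T_\alpha$. Define $f\in T$ by recursion on $\alpha<\lambda^+$. If there is a (necessarily unique) $g\in T_\alpha$ with $g|\alpha=f|\alpha$, let $f(\alpha)=1-g(\alpha)$. Otherwise let $f(\alpha)=0$. Now $f\in T_\alpha$ for some $\alpha$, and then $f(\alpha)=1-f(\alpha)$, which is impossible.
\smallskip

4. Given $F$ and $m$, let $A$ be the countable set of functions that are constant on $\kappa\setminus F$. A bounded function $g$ lies in $a+W_{F,m}$, where $a\in A$ equals $g$ on $F$ and $-\|g\|-m$ elsewhere.
\smallskip

5. For $n\in\IN$ let $K_n$ be the set of pairs $(g,h)$ of bounded functions such that, for each $\alpha<\kappa$, either $g(\alpha)=h(\alpha)$ or $\max\{g(\alpha),h(\alpha)\}\ge n$. The intersection of the sets $K_n$ is the diagonal. Each $K_n$ is closed, since the coordinate projections are continuous.

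To see that $K_n$ is open, let $(g,h)\in K_n$ and $m=n+\|g\|+\|h\|$. Take $g'\in g+W_{\emptyset,m}$ and $h'\in h+W_{\emptyset,m}$. For each $\alpha$, either $g'(\alpha)=g(\alpha)$ and $h'(\alpha)=h(\alpha)$, or one of $g'(\alpha),h'(\alpha)$ is at least $n$. Hence $(g',h')\in K_n$.
\end{proof}

Thus $\dc(G)$ cannot be replaced in Theorem~\ref{main} by the narrowness factor of \eqref{old}, even for abelian groups with a zero-set diagonal. In the other direction, $\uZ^\w$ has $\cpsi=c=\w$ but is not $\w$-narrow: a function $g$ with $g(n)<a_n(n)$ for all $n$ lies outside $\bigcup_{n\in\w}(a_n+W_{\emptyset,1})$. So the bound in \eqref{new} can be strictly smaller than that in \eqref{old}.

\begin{remark}
Item (2) corrects the equality $\dc(\uZ^\kappa)=\w$ stated for uncountable $\kappa$ in \cite[Theorem 7.1(5)]{BR}. In the notation of the proof given there, the function $\tilde z$ is not made to agree with $z$ on $F_z$, so it need not lie in $z+W_{F_z,m}$. Items (6) and (7) of that theorem, which were deduced from this equality, remain true by our item (3).
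\end{remark}

\begin{corollary}\label{triples}
Let $\lambda,\mu,\nu$ be infinite cardinals. A Hausdorff paratopological group $G$ with $\cpsi(G)=\lambda$, $sm(G)=\mu$ and $\dc(G)=\nu$ exists if and only if $\lambda\le\mu\le\lambda\cdot\nu$. When it exists, it can be chosen abelian and zero-dimensional.
\end{corollary}

\begin{proof}
The inequalities are necessary by \eqref{basic} and Theorem~\ref{main}. Assume that they hold. Put $\theta=\w$ if $\mu=\lambda$, and $\theta=\mu$ otherwise. Then $\theta\le\nu$ and $\lambda\cdot\theta=\mu$. Let $G=\IZ_2^\lambda\times\uZ^\theta\times D$, where $\IZ_2^\lambda$ is the Cantor cube and $D$ is a discrete abelian group of size $\nu$.

On a finite product, each of $\cpsi$ and $sm$ is the maximum of its values on the factors. So $\cpsi(G)=\lambda$ and $sm(G)=\mu$. The factor $D$ gives $\dc(G)\ge\nu$. By the proof of Theorem~\ref{ex1}(2), the space $\uZ^\theta\times D$ has a base that is a union of $\nu$ families of pairwise intersecting sets. Since $c(\IZ_2^\lambda)=\w$, it follows that $\dc(G)\le c(G)\le\nu$.
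\end{proof}

\subsection{A monoid for which the bound fails}

The bound of $sm$ by the character holds for all Hausdorff topological monoids with open shifts \cite[Theorem 5.2]{BR}. We show that Theorem~\ref{main} does not extend to this class.

Let $\IP$ be the space of irrational numbers with its usual order. Let $X$ be the additive monoid of all sums of a continuous function $\IP\to\IZ$ and a non-decreasing function $\IP\to\IZ$. For finite $F\subset\IP$ put $V_F=\{v\in X:v|F=0\}$. These sets are submonoids, and $V_F\cap V_E=V_{F\cup E}$. So the sets $f+V_F$ form a base of a topology on $X$, in which addition is continuous and shifts are open.

\begin{theorem}\label{ex2}
The space $X$ is a Hausdorff commutative cancellative topological monoid with open shifts such that
\begin{enumerate}
\item $\cpsi(X)=\w$;
\item $\dc(X)=c(X)=\w$;
\item $sm(X)=iw(X)=\mathfrak c$.
\end{enumerate}
\end{theorem}

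\begin{proof}
The evaluations $f\mapsto f(r)$, $r\in\IP$, are continuous and separate points. So $X$ is Hausdorff and $iw(X)\le\mathfrak c$.
\smallskip

1. Each $f\in X$ has at most countably many discontinuities, and its one-sided limits satisfy $f(r-)\le f(r)\le f(r+)$ at every $r\in\IP$. Fix $f$, and let $D\subset\IP$ be a countable dense set containing its discontinuities. If $g\in X$ agrees with $f$ on $D$, then $g$ and $f$ have the same one-sided limits. For $r\notin D$ both limits equal $f(r)$, so $g(r)=f(r)$. Thus $\{f\}$ is the intersection of the clopen sets $\{g\in X:g(r)=f(r)\}$, $r\in D$.
\smallskip

2. We claim that
\begin{equation}\label{meet}
(f+V_F)\cap(g+V_E)\ne\emptyset\quad\Longleftrightarrow\quad f=g\mbox{ on }F\cap E.
\end{equation}
The direct implication is clear. For the converse, take a continuous $k:\IP\to\IZ$ equal to $-g$ on $F$ and to $-f$ on $E$. Then $g+k\in V_F$ and $f+k\in V_E$, so $f+g+k$ lies in both sets. By \eqref{meet}, a disjoint family of basic open sets in $X$ yields a disjoint family of the same size of non-empty open sets in the Tychonoff power $\IZ^\IP$. That power has countable cellularity.
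\smallskip

3. Let $\D$ be a family of fewer than $\mathfrak c$ continuous pseudometrics on $X$. For $d\in\D$ and $n\in\IN$ fix a maximal disjoint family $\mathcal M_{d,n}$ of basic sets $f+V_F$ of $d$-diameter less than $1/n$. It is countable and has dense union. The finite sets $F$ used in all these families cover fewer than $\mathfrak c$ points, so some $r\in\IP$ lies in none of them. Let $x,y\in X$ be the characteristic functions of $\IP\cap[r,\infty)$ and $\IP\cap(r,\infty)$. They differ exactly at $r$.

Given $d$ and $n$, choose a finite set $E$ such that $x+V_E$ and $y+V_E$ have $d$-diameter less than $1/n$. Some $f+V_F\in\mathcal M_{d,n}$ meets $x+V_E$. Since $x|F=y|F$, it also meets $y+V_E$, by \eqref{meet}. Hence $d(x,y)<3/n$. So $\D$ does not separate $x$ from $y$, and $sm(X)\ge\mathfrak c$.
\end{proof}

The monoid $X$ is not regular. Indeed, for $x$ as above, the open set $x+X$ contains no continuous function, whereas by \eqref{meet} the closure of every neighborhood of $x$ contains one. We leave two questions open.

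\begin{problem}
Does $iw(X)\le\cpsi(X)\cdot\dc(X)$ hold for every regular topological monoid $X$ with open shifts?
\end{problem}

\begin{problem}
Can the weaker separable metrizable topology in Corollary~\ref{countable} always be chosen so that all shifts of the group are continuous?
\end{problem}

\begin{thebibliography}{9}

\bibitem{AT} A.~Arhangel'skii, M.~Tkachenko, {\em Topological groups and related structures}, Atlantis Press and World Scientific, 2008.

\bibitem{BR} T.~Banakh, A.~Ravsky, {\em On the submetrizability number and $i$-weight of quasi-uniform spaces and paratopological groups}, arXiv:1503.04278 (2015). All references are to the arXiv text.

\bibitem{BR2} T.~Banakh, A.~Ravsky, {\em Each regular paratopological group is completely regular}, Proc. Amer. Math. Soc. {\bf 145} (2017), 1373--1382.

\bibitem{LL} F.~Lin, C.~Liu, {\em On paratopological groups}, arXiv:1302.4190.

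\bibitem{IS} I.~S\'anchez, {\em Condensations of paratopological groups}, Topology Appl. {\bf 180} (2015), 124--131.

\bibitem{XT} L.-H.~Xie, M.~Tkachenko, {\em Simply $sm$-factorizable (para)topological groups and their completions}, arXiv:1908.08627.

\end{thebibliography}

\end{document}
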